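\documentclass[12pt,a4paper]{elsarticle}
\usepackage{amsmath,amsthm,amsfonts,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\veps{\varepsilon}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\II{\mathcal{I}}
\def\Av{\mathcal{A}}
\def\tV{\widetilde V}

\begin{document}
\begin{frontmatter}

\title{Two-sided potential estimates\\ for all non-negative solutions of fractal Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $u_t-\Delta^{\alpha/2}u+b\cdot\nabla(u|u|^q)=0$ in $\RR^d$ with $\alpha\in(0,2)$, $q>0$ and $q(d-1)<\alpha$. We bound the solution with an arbitrary non-negative initial datum from above and below by an explicit nonlinear potential of that datum. The constants do not depend on the datum. The estimate covers the convection-dominated regime and solutions with shocks, where comparison with the stable semigroup fails. For $d\ge2$ and $\alpha/(d-1+\alpha)\le q\le1$ the upper bound contains an arbitrarily small loss, which cannot be removed in general. In all other cases the two bounds match. They then yield a Harnack inequality and a superposition principle with universal constants, and they identify the optimal class of initial data.
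\end{abstract}

\begin{keyword}
generalized Burgers equation \sep fractional Laplacian \sep nonlinear potential \sep Harnack inequality
\MSC[2020] 35B45, 35R11, 35L65, 35K55
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $d\in\NN$, $\alpha\in(0,2)$, $q>0$ and $b\in\RR^d\setminus\{0\}$. We study the pointwise size of non-negative solutions of the fractal Burgers equation
\begin{equation}\label{eq:problem}
\begin{cases}u_t-\Delta^{\alpha/2}u+b\cdot\nabla(u|u|^q)=0,\\ u(0,x)=u_0(x).\end{cases}
\end{equation}
Here $\Delta^{\alpha/2}=-(-\Delta)^{\alpha/2}$ generates the stable semigroup $P_t$, whose kernel is $p(t,x)$. After a rotation and multiplication of $u$ by a constant, we may assume that
$$b=\frac{e}{1+q},\qquad e=(1,0,\dots,0).$$
For $0\le u_0\in L^1\cap L^\infty$ we work with the entropy solution \cite{A,EIQ}. For $0\le u_0\in L^1_{\rm loc}$ we let $u$ be the increasing limit, possibly infinite, of the solutions with data $(u_0\wedge m)\mathbf 1_{\{|x|\le m\}}$. For $u_0\in L^1$ this is the usual solution, by $L^1$-contraction.

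The classical Burgers equation is solved by the Hopf--Cole formula. Nothing of this kind is known for \eqref{eq:problem}, and the theory started in \cite{BFW} has mostly dealt with $L^p$ norms. For integrable data there is a critical exponent $q_0=(\alpha-1)/d$. Diffusion prevails at large times if $q>q_0$, convection prevails if $q<q_0$, and they balance if $q=q_0$; see \cite{BKW,IS,EIQ}, and \cite{EVZ} for $\alpha=2$. Recent results on non-integrable data are \cite{PS} and, for $\alpha=2$, \cite{DIQ}. If $\alpha<1$, solutions may develop shocks \cite{ADV,KNS}.

Pointwise estimates have been obtained for $\alpha\in(1,2)$, in situations where the solution looks like the linear one. Brandolese and Karch \cite{BK} bounded the critical source solution of small mass by a multiple of $p(t,x)$. Jakubowski and Serafin \cite{JS1} obtained two-sided bounds for every mass. In \cite{JS2}, which is our starting point, they proved that
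\begin{equation}\label{eq:JS}
C^{-1}P_tu_0(x)\le u(t,x)\le C\,P_tu_0(x)
\end{equation}
if $q=q_0$ and $u_0\in L^1$, or if $q>q_0$ and $u_0\in L^1\cap L^\infty$. The constant depends on $u_0$. The same estimate holds for certain homogeneous data \cite{JS3}. An estimate like \eqref{eq:JS} cannot describe a solution whose mass is carried much farther than $t^{1/\alpha}$. This happens at large times if $q<q_0$, near shocks if $\alpha<1$, and for large data in all cases. We are not aware of any two-sided estimate for general data in these regimes.

Our aim is to find the function which replaces $P_tu_0$ for \emph{all} non-negative data. We assume that
\begin{equation}\label{con1}
q(d-1)<\alpha .
\end{equation}
This is no restriction if $d=1$, and it holds for all $q\le q_0$.

Without diffusion, the value $\lambda$ of a smooth solution at $(s,x)$ satisfies $\lambda=u_0(x-s\lambda^qe)$. We use an averaged form of this relation. Let $R(s,x,\lambda)$ be the box of all $y\in\RR^d$ with
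$$s\lambda^q-s^{1/\alpha}\le x_1-y_1\le 2s\lambda^q+s^{1/\alpha},\qquad |x_i-y_i|\le s^{1/\alpha}\quad(2\le i\le d),$$
and put
\begin{equation}\label{def:V}
V(s,x)=\sup\Big\{\lambda\ge0:\ \frac1{|R(s,x,\lambda)|}\int_{R(s,x,\lambda)}u_0(y)\,dy\ge\lambda\Big\}.
\end{equation}
For $\delta\in[0,1/2]$ we define the nonlinear potential
\begin{equation}\label{def:W}
W_\delta(t,x)=\inf_{r\ge0}\Big\{\Big(\frac rt\Big)^{1/q}+\frac1t\int_0^t\Big(\frac ts\Big)^{\delta}\,\big(P_tV(s,\cdot)\big)(x-re)\,ds\Big\}.
\end{equation}
The function $V$ describes the mass which is carried by convection. The integral collects what this mass has emitted by jumps up to time $t$. The infimum accounts for the fact that the emitted mass is carried away in turn. We may take $\delta=0$ under the condition
\begin{equation}\label{con2}
d=1,\qquad\text{or}\qquad q<q_1:=\frac{\alpha}{d-1+\alpha},\qquad\text{or}\qquad q>1 .
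\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{con1}. Let $\delta=0$ if \eqref{con2} holds, and fix any $\delta\in(0,1/2]$ otherwise. There are constants $C,N>1$, depending only on $d,\alpha,q,\delta$, such that for every $0\le u_0\in L^1_{\rm loc}(\RR^d)$, every $t>0$ and almost every $x\in\RR^d$,
$$\frac1C\,W_0(t/N,x)\le u(t,x)\le C\,W_\delta(Nt,x).$$
\end{theorem}

Since $q_0<q_1$, the bounds match in the critical case and in the whole convection-dominated range, in every dimension. On the line they match for all $\alpha$ and $q$. A viscosity coefficient in front of $\Delta^{\alpha/2}$ can be scaled out, so the estimate is also uniform in the inviscid limit. In this sense it is a substitute, up to constants, for the Hopf--Cole formula. Its form is modelled on the Wolff potential estimates of Kilpel\"ainen and Mal\'y \cite{KM}, with a dilation of time as in Aronson's bounds \cite{Ar}.

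Neither assumption can simply be dropped (Proposition \ref{prop:sharp}). The lower bound is false whenever \eqref{con1} fails. The upper bound with $\delta=0$ is false for $d\ge2$, $\alpha>1$ and $q=q_1$. We do not know the exact potential when \eqref{con1} or \eqref{con2} fails. The exponents $q_1$ and $\alpha/(d-1)$ are also critical for the absorption equation $w_t=\Delta^{\alpha/2}w-w^{1+q}$ in $\RR^{d-1}$, see \cite{CVW}.

The proof of \eqref{eq:JS} iterates the Duhamel formula, which requires convection to be a perturbation. We argue differently. For the lower bound we follow a stochastic characteristic backwards in time. For the upper bound we prove, by a stopping time argument, that the potential controls the jumps which it generates itself. Then we rescale to a small viscosity and close a weighted estimate of the mass lying upstream of a given point.

Section 2 contains basic facts on the kernel and on solutions. Section 3 deals with the potential and does not use the equation. Theorem \ref{thm:main} is proved in Section 4. Section 5 gives its consequences and the counterexamples.

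\section{Preliminaries}

\subsection{Notation}
We write $g\ls h$ if $g\le ch$ with $c$ depending only on $d,\alpha,q,\delta$, and $g\approx h$ if $g\ls h\ls g$. Further dependence is shown by subscripts. We put $n=d-1$ and $x=(x_1,x')\in\RR\times\RR^n$. If $d=1$, the variable $x'$ and all integrals in it are omitted. From now on $|x|$ is the maximum norm, $B(x,r)$ is the corresponding ball, and $\fint$ denotes an average. We set $\mu(E)=\int_Eu_0$ and
$$f(a)=\frac{a^{1+q}}{1+q},\qquad \beta=\frac q{1+q}\Big(1+\frac n\alpha\Big),\qquad \II_tg(x)=\inf_{r\ge0}\big\{(r/t)^{1/q}+g(x-re)\big\}.$$
Condition \eqref{con1} means that $nq/\alpha<\beta<1$. We write $V[u_0]$, $W_\delta[u_0]$, etc., to indicate the datum. These functions increase with $u_0$.

\subsection{Properties of $p(t,x)$}
We have (see \cite{BJ} and \cite[Section 2]{JS3})
\begin{equation}\label{est:p}
p(t,x)\approx\frac t{(t^{1/\alpha}+|x|)^{d+\alpha}},\qquad |\nabla^jp(t,x)|\ls\frac{p(t,x)}{(t^{1/\alpha}+|x|)^{j}},\quad j=1,2.
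\end{equation}
By scaling, $|\partial_tp|\ls p/t$. For $g\ge0$ it follows that $P_sg\approx P_tg$ if $s\approx t$, and
\begin{equation}\label{est:slow}
P_tg(y)\ls(1+t^{-1/\alpha}|x-y|)^{d+\alpha}P_tg(x).
\end{equation}
Integrating $p$ in $x_1$ gives the kernel of the stable semigroup $P'_t$ in $\RR^n$.

\subsection{Entropy solutions}
Until the proof of Theorem \ref{thm:main} we assume that $0\le u_0\in L^1\cap L^\infty$. It is convenient to allow a viscosity $\kappa\in(0,1]$:
\begin{equation}\label{eq:kappa}
u_t+\partial_1f(u)=\kappa\Delta^{\alpha/2}u .
\end{equation}
If $u$ solves \eqref{eq:problem}, then $\kappa^{1/q}u(\kappa t,x)$ solves \eqref{eq:kappa}. Equation \eqref{eq:kappa} is invariant under the scaling
\begin{equation}\label{eq:scaling}
u(t,x)\mapsto a^{(\alpha-1)/q}u(a^\alpha t,ax),\qquad a>0 .
\end{equation}
All our potentials transform in the same way. Hence it suffices to prove each estimate at one fixed time.

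We use the following standard facts \cite{A,DI,EIQ}. The entropy solution belongs to $C([0,\infty);L^1)$, satisfies $0\le u\le\|u_0\|_\infty$ and increases with $u_0$. For $\psi\in C^{1,2}_b$,
\begin{equation}\label{eq:weak}
\frac d{ds}\int\psi u\,dx=\int\big(\partial_s\psi+\kappa\Delta^{\alpha/2}\psi\big)u\,dx+\int\partial_1\psi\,f(u)\,dx .
\end{equation}
Let $u^\veps$ solve the equation with the operator $\mathcal L=\kappa\Delta^{\alpha/2}+\veps\Delta$ on the right-hand side, the datum being a mollification of $u_0+\veps$. Then $u^\veps\ge\veps$ is smooth with bounded derivatives on bounded time intervals, and $u^\veps(t)\to u(t)$ in $L^1_{\rm loc}$, locally uniformly in $t$. We fix the representative $u=\liminf_ku^{\veps_k}$, where $\veps_k\to0$ so fast that the convergence holds a.e.\ for every $t$.

The first lemma is an inequality of Oleinik type. For $q\le1$ such inequalities appear in \cite{EVZ,AA,IS,EIQ}. We include a proof valid for all $q>0$.

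\begin{lemma}\label{lem:ol}
There is $C_0=C_0(q)\ge1$ such that solutions of \eqref{eq:kappa} satisfy $u(t,\cdot)\le C_0\,\II_tu(t,\cdot)$.
\end{lemma}
\begin{proof}
It suffices to consider $u=u^\veps$. Let $m=q\wedge1$, $\eta>0$ and
$$\Psi(t,r,a)=\big(a^m+((r+\eta)/t)^{m/q}\big)^{1/m}.$$
This function is concave in $a$. It satisfies $t\Psi_t=-(r+\eta)\Psi_r$ and $\Psi^q-a^q\ge(r+\eta)/t$. For $r\ge0$ put $v=u(t,x+re)$ and $w=\Psi(t,r,u(t,x))$. With $u=u(t,x)$ and $\mathcal D=\partial_t+u^q\partial_1-\mathcal L$ we get
$$\mathcal Dv+(v^q-u^q)\partial_rv=0,\qquad \mathcal Dw+(w^q-u^q)\partial_rw\ge0 .$$
Since $\partial_rw\ge0$, we have $(\mathcal D+(v^q-u^q)\partial_r)(v-w)\le0$ wherever $v>w$. The drift is bounded, and $v\le w$ for $r=0$, for large $r$ and for small $t$. By the maximum principle $v\le w$. Letting $\eta\to0$ gives the claim with $C_0=2^{1/m}$.
\end{proof}

In particular, $u(t,x-\rho e)\ge u(t,x)/(2C_0)$ for $0\le\rho\le t(u(t,x)/2C_0)^q$. Therefore
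\begin{equation}\label{est:ol}
u(t,x)\,\big(r\wedge t\,u(t,x)^q\big)\ls\int_0^ru(t,x-\rho e)\,d\rho,\qquad 0<r\le\infty .
\end{equation}
By \eqref{eq:weak}, the marginal $\int u\,dx_1$ solves the linear equation in $\RR^n$, a fact also used in \cite{EVZ,EIQ,JS3}. For $\kappa=1$ the marginal is thus $\ls t^{-n/\alpha}\|u_0\|_1$, and \eqref{est:ol} gives
\begin{equation}\label{est:sup}
\|u(t)\|_\infty^q\ls\|u_0\|_1^{q/(1+q)}\,t^{-\beta}.
\end{equation}

The second lemma uses a stochastic characteristic, in the spirit of \cite{CI}.

\begin{lemma}\label{lem:char}
Let $u$ solve \eqref{eq:problem} and $x\in\RR^d$. There is a Lipschitz function $r$ on $[0,1]$ such that $r(1)=0$, $0\le-r'\ls u(1,x)^q$ and
$$\int_0^1P_1u(s)(x-r(s)e)\,ds\ls u(1,x).$$
\end{lemma}
\begin{proof}
First let $u=u^\veps$. The L\'evy density of $\Delta^{\alpha/2}$ dominates $a\,p(1,\cdot)$ for some $a=a(d,\alpha)>0$. Hence $\mathcal L-a(P_1-I)$ generates a L\'evy process $Y$. Let $X_\tau=x+Y_\tau-D_\tau e$, where $D$ solves pathwise $D'_\tau=u(1-\tau,X_\tau)^q$, $D_0=0$. By It\^o's formula,
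$$Z_\tau=\exp(-a\tau)\,u(1-\tau,X_\tau)+a\int_0^\tau\exp(-a\sigma)\,P_1u(1-\sigma)(X_\sigma)\,d\sigma$$
is a non-negative martingale on $[0,1]$ with $Z_0=u(1,x)$. So $\sup Z\le2Z_0$ with probability at least $1/2$. Also $\sup|Y|\ls1$ with probability at least $3/4$, uniformly in $\veps\le1$. Take a path with both properties and put $r(s)=D_{1-s}$. The claim follows from \eqref{est:slow}.

In general, we pass to a subsequence along which $u^{\veps_k}(1,x)\to u(1,x)$ and the curves converge uniformly. Since $P_1u^{\veps_k}\to P_1u$ locally uniformly, the estimate survives.
\end{proof}

\section{Properties of the potential}

In Sections 3 and 4 we assume \eqref{con1}, and $\delta$ is as in Theorem \ref{thm:main}. We first show that constant factors in \eqref{def:V} can be traded for a dilation of time.

\begin{lemma}\label{lem:pers}
For $A\ge1$ there is $N_A$ with the following property. Let $s,\lambda>0$, $\ell=s\lambda^q$ and $h=s^{1/\alpha}$. If
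$$\mu\big\{y:\ \ell/A-Ah\le x_1-y_1\le A(\ell+h),\ |x'-y'|\le Ah\big\}\ge A^{-1}\lambda(\ell+h)h^n,$$
then $V(Ns,x)\ge c_{A,N}\,\lambda$ for every $N\ge N_A$.
\end{lemma}
\begin{proof}
Let $s=1$ and $H=N^{1/\alpha}\ge4A^3$. Denote the above set by $E$.

Suppose that $A(\ell+1)\le H$. If $N\nu^q\le1$, then $R(N,x,\nu)$ contains $E$ and has volume at most $(3H)^d$. Thus $V(N,x)\ge N^{-1/q}\wedge A^{-1}(3H)^{-d}\lambda$. This suffices, because $\lambda^q\le H$.

Otherwise $\ell\ge H/(2A)\ge2A^2$, so $x_1-y_1\in[\ell/2A,2A\ell]$ on $E$. For some $\ell'$ in this interval, the part of $E$ where $x_1-y_1\in[\ell',2\ell']$ has mass at least $c_A\lambda\ell$. Put $\nu=(\ell'/N)^{1/q}$. The box $R(N,x,\nu)$ contains this part and has volume at most $6A\ell(2H)^n$. So the average of $u_0$ over it is at least $c_A'N^{-n/\alpha}\lambda$. Since $n/\alpha<1/q$, for large $N$ this exceeds $(2A/N)^{1/q}\lambda\ge\nu$. Hence $V(N,x)\ge\nu$.
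\end{proof}

The function $V$ has steep fronts, so we replace it by $\tV\ge V$, where
$$\tV(s,x)^q=\sup_{\rho\ge0}\big\{V(s,x-\rho e)^q-\rho/s\big\}.$$
Clearly,
\begin{equation}\label{est:tV}
\tV(s,x-re)^q\le\tV(s,x)^q+r/s,\qquad r\ge0 .
\end{equation}
The averages in \eqref{def:V} are bounded and continuous in $(s,x,\lambda)$. Hence $V$ is upper semicontinuous, and the suprema defining $V$ and $\tV$ are attained. So for each $(s,x)$ there are $\lambda\ge\tV(s,x)$ and $\rho_*\in[0,s\lambda^q]$ with
\begin{equation}\label{eq:box}
\fint_{R(s,x-\rho_*e,\lambda)}u_0\ge\lambda .
\end{equation}
Lemma \ref{lem:pers} with $A=3\Gamma$ now shows that, for $\Gamma\ge1$ and all large $N$,
\begin{equation}\label{est:lag}
\tV[\Gamma u_0](s,x)\le C_{\Gamma,N}\,V[u_0](Ns,x).
\end{equation}

Our barrier will be
$$G(t,x)=\frac1t\int_0^t\Big(\frac ts\Big)^\delta P_t\tV(s)(x)\,ds .$$
In the rest of this section we apply Lemma \ref{lem:pers} with one sufficiently large $A=A(d,\alpha,q)$. We fix $T\ge N_A\vee32^\alpha$ and put $\gamma=d+\alpha+3+1/q$. By \eqref{est:p} and \eqref{est:slow}, we have $P_TG(T)\approx G(T)$ and
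\begin{equation}\label{est:Gslow}
G(s,y)\ls(1+|x-y|)^{d+\alpha}G(T,x),\qquad 1\le s\le T .
\end{equation}

\begin{prop}\label{prop:G}
There is $C_1$ such that the following holds for all $x\in\RR^d$.
\begin{enumerate}
\item[(i)] For $r>0$, $\ \fint_r^{2r}G(T,x-\rho e)\,d\rho\ls G(T,x)+r^{1/q}$.
\item[(ii)] For $r\ge T^{1/\alpha}\vee C_1G(T,x)^q$ and $0<s\le T$,
\begin{align*}
\fint_r^{2r}G(s,x-\rho e)\,d\rho&\ls s^{-n/\alpha}r^{1/q},\\
\fint_r^{2r}\mu(B(x-\rho e,1))\,d\rho&\ls r^{1/q}\wedge r^{\gamma-2}G(T,x).
\end{align*}
\item[(iii)] $\int_0^TP_T[\II_sG(s)](x)\,ds\ls G(T,x)$.
\end{enumerate}
\end{prop}

Part (iii) is the key property. For $\delta=0$ it would be false without $\II_s$, because of a logarithmic loss at small times. To prove the proposition, we cut the region upstream of the origin into dyadic slabs. For $k\ge2$ let
$$I_k=[2^k,2^{k+1}],\qquad c_k(s)=(2^k/s)^{1/q}.$$
Below, $Q$ runs over the dyadic subcubes of $[-4,4)^n$ of side $2^{-i}$, $i\ge0$. If $d=1$, there is one cube in each generation, and $|Q|=1$. We put $s_Q=2^{-i\alpha}$, $S_Q=(2^{-\alpha}s_Q,s_Q]$ and
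$$\mu_k(Q)=2^{-k}\mu\{y:-y_1\in I_k,\ y'\in Q\},\qquad a_k(Q)=c_k(s_Q)|Q|=2^{k/q}s_Q^{n/\alpha-1/q}.$$
We call $Q$ \emph{$k$-heavy} if $\mu_k(Q)\ge a_k(Q)$, and \emph{$k$-light} otherwise. By \eqref{con1}, the parent of a heavy cube is heavy. Finally, let $m_k=\mu_k([-4,4)^n)$ and
\begin{align*}
w_k(s,y')&=\sum_Q\frac{\mu_k(Q)\wedge a_k(Q)}{|Q|}\,\mathbf 1_{S_Q}(s)\mathbf 1_{3Q}(y'),\\
E_k&=(m_k\wedge2^{k/q})+\sum_{Q\ k\text{-heavy}}s_Q^{1-\delta}a_k(Q).
\end{align*}

\begin{lemma}\label{lem:slab}
Let $\lambda_0=G(T,0)$. There is a constant $C_2$ such that, if $J$ is the least integer with $J\ge2$ and $2^J>C_2\lambda_0^q$, then:
\begin{enumerate}
\item[(a)] $\mu(B(0,1))\wedge1\ls\lambda_0$, and $E_j=m_j<2^{j/q}$ for $j\ge J$;
\item[(b)] $\sum_{j\le J+5}E_j\ls\lambda_0$, and $\int_0^1\int s^{-\delta}w_j\,dy'ds\ls E_j$ for all $j$;
\item[(c)] for $k\ge3$, $s\le1$ and $|y'|\le3$,
$$\fint_{I_k}\tV(s,(-\rho,y'))\,d\rho\ls\sum_{j=k-1}^{(k\vee J)+2}w_j(s,y').$$
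\end{enumerate}
\end{lemma}
\begin{proof}
By the definition of $G$,
\begin{equation}\label{est:l0}
\int_0^1s^{-\delta}\int_{B(0,4)}V(Ts,x)\,dx\,ds\ls\lambda_0 .
\end{equation}

(a) We apply Lemma \ref{lem:pers} with $N=T$, $s\in(1/2,1]$ and $|x|\le1$, and then use \eqref{est:l0}. The choice $\lambda=\mu(B(0,1))\wedge1$ gives the first claim. The choice $\lambda=(\ell/s)^{1/q}$ gives a constant $C_2$ such that, for $\ell\ge4$,
\begin{equation}\label{eq:gate}
\mu\{y:\ \ell\le-y_1\le6\ell,\ |y'|\le4\}\ge\ell^{1+1/q}\quad\Longrightarrow\quad\ell\le C_2\lambda_0^q<2^J .
\end{equation}
So for $j\ge J$ we have $m_j<2^{j/q}$, and no cube is $j$-heavy.

(b) Let $Q$ be $j$-heavy. Lemma \ref{lem:pers} with $\lambda=c_j(s)$ gives $V(Ts,x)\gs c_j(s_Q)$ for $(s,x)\in S_Q\times[-1,1]\times Q$. These sets are disjoint for different $Q$. For fixed $Q$, the sum of $c_j(s_Q)$ over the heavy indices $j$ is comparable with its largest term. Hence \eqref{est:l0} yields
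$$\sum_j\sum_{Q\ j\text{-heavy}}s_Q^{1-\delta}a_j(Q)\ls\lambda_0 .$$
Also $\sum_{j\le J+5}(m_j\wedge2^{j/q})\ls\lambda_0$. For $J>2$ this holds because $2^{J/q}\ls\lambda_0$. For $J=2$ it follows from \eqref{est:Gslow} and the first claim in (a), applied at finitely many translates.

The integral in (b) is comparable with $\sum_Qs_Q^{1-\delta}(\mu_j(Q)\wedge a_j(Q))$. Heavy cubes contribute at most $E_j$. All subcubes of a maximal light cube $Q$ together contribute $\ls s_Q^{1-\delta}\mu_j(Q)$. If $Q$ has side $1$, this is at most $m_j\wedge2^{j/q}$. Otherwise it is at most $s_Q^{1-\delta}a_j(Q)$, which is comparable with the term of the heavy parent of $Q$.

(c) Let $h=s^{1/\alpha}$. For $\rho\in I_k$ take $\lambda=\lambda(\rho)\ge\tV(s,(-\rho,y'))$ as in \eqref{eq:box}, and put $\ell=s\lambda^q$. We get an interval $L(\rho)\subset[\rho+\ell-h,\rho+3\ell+h]$ of length $\ell+2h$ such that
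\begin{equation}\label{eq:L}
\mu\{z:\ -z_1\in L(\rho),\ |z'-y'|\le h\}\ge\lambda\,|L(\rho)|\,(2h)^n .
\end{equation}
Up to a null set, $\{z':|z'-y'|\le h\}$ is covered by the at most $3^n$ cubes $Q$ with $s\in S_Q$ and $y'\in3Q$.

Suppose that $\ell>2^k$. Then $L(\rho)\subset[\ell,6\ell]$, and the mass in \eqref{eq:L} is at least $\ell^{1+1/q}s^{n/\alpha-1/q}\ge\ell^{1+1/q}$. By \eqref{eq:gate}, $\ell<2^J$. For one of the above cubes and some $j\in[k,J+2]$ with $2^j\approx\ell$, we have $\mu_j(Q)\gs\lambda|Q|$. Since also $a_j(Q)\approx\lambda|Q|$, we get $\lambda\ls w_j(s,y')$.

Now consider the points $\rho$ with $0<\ell\le2^k$. For them $\lambda\le c_k(s)$ and $L(\rho)\subset[2^{k-1},2^{k+3}]$. We select disjoint intervals $L_1,L_2,\dots$ as follows. At each step, among the intervals disjoint from those already chosen, we take one whose $\lambda$ exceeds half of the supremum. The process stops, as all lengths are at least $2h$. Each $L(\rho)$ meets some $L_i$ with $\lambda(\rho)\le2\lambda_i$. Then $|L(\rho)|\le2^q|L_i|$ and ${\rm dist}(\rho,L_i)\ls|L_i|$. So these points contribute $\ls c_k(s)\wedge2^{-k}\sum_i\lambda_i|L_i|$ to the average. By \eqref{eq:L}, this is $\ls\sum_{j=k-1}^{k+2}w_j(s,y')$.
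\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:G}]
(i) By \eqref{est:Gslow}, it suffices to consider averages over $I_k$, $k\ge3$. Lemma \ref{lem:slab}, with the origin moved to $z$, gives
$$\int_0^1s^{-\delta}\int_{|y'|\le3}\fint_{I_k}\tV(s,z+(-\rho,y'))\,d\rho\,dy'ds\ls G(T,z)+2^{k/q}.$$
We integrate against $p(T,x-z)\,dz$ and use \eqref{est:slow}. This bounds the contribution of $s\le1$ to $\fint_{I_k}G(T,x-\rho e)\,d\rho$. For $s\in[1,T]$ we use \eqref{est:tV}.

(ii) Let $x=0$. For $k\ge4$, $s\le1$ and $|y'|\le2$ put
$$g_k(s,y')=\fint_{I_k}G(s,(-\rho,y'))\,d\rho,\qquad \Av w(s,y')=\frac1s\int_0^s\Big(\frac s\sigma\Big)^\delta P'_sw(\sigma)(y')\,d\sigma .$$
Split the convolution with $p(s,z)$ in $G(s)$ at $|z|=1$. For $|z|\le1$ we apply Lemma \ref{lem:slab}(c) to $I_{k-1},I_k,I_{k+1}$. For $|z|>1$ we have $p(s,z)/s\ls p(T,z)$. Hence
\begin{equation}\label{est:gk}
g_k\ls\sum_{j=k-2}^{(k\vee J)+3}\Av w_j+\fint_{I_k}G(T,-\rho e)\,d\rho .
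\end{equation}
By (i), the last term is $\ls2^{k/q}$ for $k\ge J+2$. It is $\ls\lambda_0$ for $k\le J+2$, by (i) if $J>2$ and by \eqref{est:Gslow} if $J=2$. Since $\|w_j(\sigma)\|_1\ls m_j$, we have
\begin{equation}\label{est:Aw}
\|\Av w_j(s)\|_1\ls m_j,\qquad\|\Av w_j(s)\|_\infty\ls s^{-n/\alpha}m_j .
\end{equation}
By Lemma \ref{lem:slab}(a), there is $C_3\ge1$ with
\begin{equation}\label{est:gk2}
g_k(s,y')\le C_3s^{-n/\alpha}2^{k/q}\le C_3c_k(s),\qquad k\ge J+2 .
\end{equation}
Take $C_1=8C_2$, so that $r\ge2^{J+2}$. Then \eqref{est:gk2} gives the first bound in (ii) for $s\le1$. For $s\in[1,T]$ it follows from \eqref{est:Gslow} and (i).

Next, Lemma \ref{lem:slab}(a) shows that the union of the balls $B(-\rho e,1)$, $\rho\in[r,2r]$, has mass $\ls r^{1+1/q}$. This gives the bound $r^{1/q}$. It also gives
$$\mu(B(-\rho e,1))\ls r^{1+1/q}\big(\mu(B(-\rho e,1))\wedge1\big)\ls r^{1+1/q}G(T,-\rho e)\ls r^{\gamma-2}\lambda_0 .$$

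(iii) If $\delta>0$, we use $\II_sG\le G$, $P_TP_s\approx P_T$ and $\int_\sigma^Ts^{\delta-1}ds\ls1$. So let $\delta=0$ and assume \eqref{con2}. Times $s\ge1$ are covered by \eqref{est:Gslow}. Averaging over the position of the origin as in (i), we see that it suffices to prove
\begin{equation}\label{eq:goal}
\int_0^1\int_{|y'|\le2}H(s,y')\,dy'ds\ls\lambda_0,\qquad H(s,y')=\fint_{I_4}\II_sG(s)(-\rho,y')\,d\rho .
\end{equation}
By the definition of $\II_s$, we have $H\le g_4$, and $H\le g_k+c_{k+1}$ for $k\ge5$. Given $(s,y')$, let $k\ge4$ be the least index with $g_k\le C_3c_k$. By \eqref{est:gk2}, $k\le J+2$. If $k=4$, then $H\ls g_4\wedge c_4$. If $k>4$, then $H\ls c_{k-1}=g_{k-1}\wedge c_{k-1}$. Since $c_k\ls c_j$ for $j\ge k-2$, \eqref{est:gk} gives
$$H\ls\max_{4\le k\le J+2}(g_k\wedge c_k)\ls\lambda_0+\sum_{j=2}^{J+5}(\Av w_j\wedge c_j).$$
By Lemma \ref{lem:slab}(b), it remains to show that
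\begin{equation}\label{eq:level}
\int_0^1\int_{|y'|\le2}(\Av w_j\wedge c_j)\,dy'ds\ls E_j .
\end{equation}
If $m_j\le2^{j/q}$, this follows from \eqref{est:Aw}. So we may assume that $E_j\ge2^{j/q}$. If $q>1$, it suffices to note that $\int_0^1c_j\,ds\ls2^{j/q}$. If $d=1$, then $\Av w_j\wedge c_j\le m_j\wedge c_j\ls w_j$, and Lemma \ref{lem:slab}(b) applies.

Finally, let $d\ge2$ and $q<q_1$. Let $\mathcal F$ consist of the $j$-heavy cubes and the maximal $j$-light cubes. As in the proof of Lemma \ref{lem:slab}(b), and since $E_j\ge2^{j/q}$,
$$\sum_{Q\in\mathcal F}s_Qa_j(Q)\ls E_j .$$
Write $w_j=\sum_{Q\in\mathcal F}w_Q$. Here $w_Q$ is the term of $Q$ if $Q$ is heavy, and the sum of the terms of all subcubes of $Q$ if $Q$ is light. Then $w_Q$ is supported in $(0,s_Q]\times3Q$ and $\|w_Q(\sigma)\|_1\ls a_j(Q)$. Hence $\int_0^{s_Q}\int\Av w_Q\ls s_Qa_j(Q)$. For $s>s_Q$ we have $\Av w_Q(s,y')\ls s_Qa_j(Q)|y'-y_Q|^{-n-\alpha}$, where $y_Q$ is the centre of $Q$. Therefore
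$$\int_{s_Q}^\infty\int(\Av w_Q\wedge c_j)\,dy'ds\ls\big(s_Qa_j(Q)\big)^{1-q_1}\int_{s_Q}^\infty c_j(s)^{q_1}ds\approx s_Qa_j(Q).$$
The last integral converges precisely because $q<q_1$. Summing over $\mathcal F$ gives \eqref{eq:level}.
\end{proof}

\section{Main results}

We begin with the lower bound. The first step is to show that the mass predicted by $V$ does arrive.

\begin{lemma}\label{lem:low}
There is $K\ge1$ such that the solution of \eqref{eq:problem} satisfies $u\gs V[u_0/K]$.
\end{lemma}
\begin{proof}
Let $t=1$, $\lambda>0$, $\ell=\lambda^q$ and $R=R(1,x,\lambda)$. Assume that $\mu(R)\ge M:=K\lambda|R|$. We have to show that $u(1,x)\ge c_K\lambda$ if $K$ is large.

Let $v\le u$ be the solution whose datum is the multiple of $u_0\mathbf 1_R$ of mass $M$. For $s\in[0,1]$ and $r\in\RR$ put
$$F(s,r)=P_{2-s}v(s)(x-re),\qquad\Phi(s,r)=P_{2-s}[f(v(s))](x-re).$$
By \eqref{eq:weak}, $\partial_sF=\partial_r\Phi$. The mass $m=\int F\,dr$ is constant, and $m\approx M$. By Jensen's inequality and \eqref{est:sup},
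$$f(F)\le\Phi\le\xi(s)F,\qquad\xi(s)=cM^{q/(1+q)}s^{-\beta}.$$
For an absolutely continuous curve $\rho$ we have
\begin{equation}\label{eq:curve}
\frac d{ds}\int_{\rho(s)}^\infty F\,dr=-(\Phi+\rho'F)(s,\rho(s)).
\end{equation}
This is non-positive if $\rho'=0$, and non-negative if $\rho'=-\xi$. Thus the mass of $F$ moves to the left, by at most $\int_0^s\xi$ up to time $s$. Let $r(s)$ be the curve from Lemma \ref{lem:char}, so that
\begin{equation}\label{eq:along}
\int_0^1F(s,r(s))\,ds\ls u(1,x).
\end{equation}
Choose $\ell_1\ge1$, independent of $K$, such that $\int_{\ell/2}^{3\ell}F(0,r)\,dr\ge3m/4$ whenever $\ell\ge\ell_1$.

Let $\ell\le\ell_1$. Then $\int_0^1\xi\le C_K$, so half of the mass of $F$ stays in an interval $[-C_K',C_K']$. By \eqref{est:slow}, $F(s,r)\ge c_K\lambda(1+|r|)^{-d-\alpha}$. If $u(1,x)\le\lambda$, then $r(s)\ls1$, and \eqref{eq:along} gives the claim.

Let $\ell>\ell_1$. Then $m\approx K\lambda\ell$ and $\xi(s)\le C_K\ell s^{-\beta}$. Choose $\theta=\theta(K)\in(0,1)$ with $\int_0^\theta\xi\le\ell/4$. Then $\int_{\ell/4}^\infty F\,dr\ge3m/4$ for $s\le\theta$. Suppose that $u(1,x)\le\eta\lambda$, with $\eta$ so small that $r(s)\le\ell/4$. By \eqref{eq:curve} and \eqref{eq:along}, for $s\ge\theta$,
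$$\int_{r(s)}^\infty F(s,r)\,dr\ge\frac{3m}4-\xi(\theta)\int_\theta^1F(\sigma,r(\sigma))\,d\sigma\ge\frac{3m}4-C_K\eta\lambda\ell\ge\frac m2,$$
provided $\eta=\eta(K)$ is small. Since $\int_{3\ell}^\infty F\,dr\le m/4$, we get $\int_0^{3\ell}F\,dr\ge m/4$ for all $s\le1$. By Jensen's inequality,
$$\frac d{ds}\int_0^\infty(r\wedge3\ell)F\,dr=-\int_0^{3\ell}\Phi\,dr\le-3\ell f\Big(\frac m{12\ell}\Big).$$
The differentiated integral lies in $[0,3\ell m]$. Hence $f(m/12\ell)\le m$, that is, $K^q\ls1$. For large $K$ this is a contradiction.
\end{proof}

\begin{theorem}\label{thm:low}
For every sufficiently large $N$, the solution of \eqref{eq:problem} satisfies $u(t,x)\ge c_NW_0[2u_0](t/N,x)$.
\end{theorem}
\begin{proof}
Let $t=1$, let $V$ and $\tV$ correspond to $2u_0$, and allow constants to depend on $N$. By \eqref{est:lag} and Lemma \ref{lem:low}, $\tV(s/N)\ls u(s)$. Let $r$ be the curve from Lemma \ref{lem:char}. Since $0\le r(0)-r(s)\ls s\,u(1,x)^q$, \eqref{est:tV} gives
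$$V(s/N,y-r(0)e)\ls u(s,y-r(s)e)+u(1,x).$$
Integrating against $p(1,x-y)\,dy\,ds$, we get
$$\int_0^1P_1V(s/N)(x-r(0)e)\,ds\ls u(1,x).$$
As $r(0)^{1/q}\ls u(1,x)$, it remains to take $r=r(0)$ in \eqref{def:W}.
\end{proof}

We turn to the upper bound. The next lemma localizes the mass upstream of $x$ to a tube, at the cost of an error proportional to the viscosity.

\begin{lemma}\label{lem:mass}
Let $u$ solve \eqref{eq:kappa}. The following holds for a.e.\ $x$, all $\ell>0$ and $s_0\in\{0,1\}$. Assume that $u(s,x+z-re)^q\le\xi(s)\,r$ for a.e.\ $s\in(s_0,T)$, $|z|\le1$ and $r\ge\ell$. Then, with $\omega(r)=\ell^{\gamma-1}r^{-\gamma}$ and a constant independent of $\kappa$,
\begin{multline*}
\fint_\ell^{2\ell}u(T,x-re)\,dr\ls\exp\Big(\gamma\int_{s_0}^T\xi\Big)\int_\ell^\infty\omega(r)\Big[\kappa^{-d/\alpha}\int_{B(x-re,1)}u(s_0,y)\,dy\\
+\kappa\int_{s_0}^TP_Tu(s)(x-re)\,ds\Big]dr .
\end{multline*}
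\end{lemma}
\begin{proof}
Fix a smooth $\chi$ with $\mathbf 1_{B(0,1/2)}\le\chi\le\mathbf 1_{B(0,1)}$. For $\veps\in(0,1)$ let $\psi(s,z)=\chi(z)p(\tau,z)$, where $\tau=\kappa(T-s)+\veps$. Then
$$\partial_s\psi+\kappa\Delta^{\alpha/2}\psi=\kappa\big[(1-\chi)\partial_\tau p-\Delta^{\alpha/2}((1-\chi)p)\big].$$
By \eqref{est:p}, the functions $(1-\chi)\partial_\tau p$ and $\nabla^j((1-\chi)p)$, $j\le2$, are $O((1+|z|)^{-d-\alpha})$, uniformly in $\tau\le T+1$. So the right-hand side is $O(\kappa\,p(T,z))$. Put
$$F(s,r)=\int\psi(s,z)\,u(s,x+z-re)\,dz,$$
and define $\Phi$ in the same way with $f(u)$ in place of $u$. By \eqref{eq:weak},
$$\partial_sF\le\partial_r\Phi+c\kappa P_Tu(s)(x-re).$$
For $r\ge\ell$ we have $0\le\Phi\le\xi rF$, and therefore
$$\int_\ell^\infty\omega\,\partial_r\Phi\,dr\le\gamma\int_\ell^\infty\frac\omega r\,\Phi\,dr\le\gamma\xi\int_\ell^\infty\omega F\,dr .$$
We apply Gronwall's lemma to $\int_\ell^\infty\omega F\,dr$ and use $\psi(s_0,\cdot)\ls\kappa^{-d/\alpha}\chi$. For a.e.\ $x$, almost all points of the line $x+\RR e$ are Lebesgue points of $u(T)$. For such $x$ we let $\veps\to0$.
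\end{proof}

\begin{theorem}\label{thm:up}
There are $\kappa\in(0,1]$ and $\Gamma\ge1$ such that the solution of \eqref{eq:kappa} satisfies $u(t,\cdot)\ls G[\Gamma u_0](t,\cdot)$ a.e., for every $t>0$.
\end{theorem}
\begin{proof}
Write $G=G[\Gamma u_0]$. We will choose a constant $K\ge1$, then $\kappa$, and then $\Gamma$. Until then, implicit constants do not depend on these three. This is possible because the constants in Proposition \ref{prop:G} do not depend on the datum. Put
$$\bar u(s,x)=\fint_{-s^{1/\alpha}}^{s^{1/\alpha}}u(s,x+\rho e)\,d\rho .$$
For $\eta\ge0$ consider the hypothesis
\begin{equation}\label{eq:hyp}
\bar u(s,\cdot)\le2(KG(s,\cdot)+\eta)\quad\text{a.e., for all }s>0 .
\end{equation}

\emph{Step 1: two consequences of \eqref{eq:hyp}.} The function $\bar u$ inherits the inequality of Lemma \ref{lem:ol}. Hence $\bar u(s)\ls K\II_sG(s)+\eta$. Since $P_Tu(s)\approx P_T\bar u(s)$ for $s\le T$, Proposition \ref{prop:G}(iii) gives
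\begin{equation}\label{est:tail}
\int_0^TP_Tu(s)\,ds\ls KG(T)+\eta .
\end{equation}
Next, there is $C_4$ such that, for $s\le T$ and a.e.\ $|z|\le1$,
\begin{equation}\label{est:drift}
u(s,x+z-re)^q\le C_Ks^{-\beta}r\quad\text{if}\quad r\ge2T^{1/\alpha}\vee C_4G(T,x)^q\vee\Big(\frac\eta{2C_0}\Big)^q .
\end{equation}
Indeed, let $y=x+z$ and $U=u(s,y-re)$. By \eqref{est:Gslow}, we can choose $C_4$ so that Proposition \ref{prop:G}(ii) applies at $y$ with $r/2$. Together with \eqref{est:ol} it gives
$$U\,(r\wedge sU^q)\ls\int_{r/2}^{4r}\bar u(s,y-\rho e)\,d\rho\le C_Ks^{-n/\alpha}r^{1+1/q}.$$
Since $nq/\alpha<\beta$, this implies \eqref{est:drift}.

\emph{Step 2: if $\eta>0$, then \eqref{eq:hyp} implies $\bar u\le KG+\eta$.} The scaling \eqref{eq:scaling} only changes $\eta$, so we may work at time $T$. Let $h=T^{1/\alpha}$. Given $y$, put
$$x=y+3he,\qquad\lambda=KG(T,y)+\eta,\qquad\ell=2h\vee\frac T2\Big(\frac\lambda{2C_0}\Big)^q .$$
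Then
\begin{equation}\label{est:win}
\bar u(T,y)=\fint_{2h}^{4h}u(T,x-re)\,dr\le\frac\lambda2+C_0\fint_\ell^{2\ell}u(T,x-re)\,dr .
\end{equation}
This is trivial if $\ell=2h$, and it follows from Lemma \ref{lem:ol} otherwise. Since $G(T,x)\ls\lambda/K$, we can fix $K$ so that $\ell\ge C_4G(T,x)^q$. Then \eqref{est:drift} holds for all $r\ge\ell$, and $s^{-\beta}$ is integrable. Lemma \ref{lem:mass} with $s_0=0$ and \eqref{est:tail} bound the last average in \eqref{est:win} by
$$C_K\int_\ell^\infty\omega(r)\Big[\kappa^{-d/\alpha}\mu(B(x-re,1))+\kappa\,G(T,x-re)+\kappa\eta\Big]dr .$$
We split this integral dyadically and apply Proposition \ref{prop:G} to the datum $\Gamma u_0$. If $\ell>2h$, then $\ell^{1/q}\approx\lambda$, and we use (i) and the bound $r^{1/q}$ in (ii). If $\ell=2h$, we use \eqref{est:Gslow} and the bound $r^{\gamma-2}G(T,x)$ in (ii). In both cases the expression is at most
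$$C_K\big(\kappa^{-d/\alpha}\Gamma^{-1}+\kappa\big)\lambda .$$
We choose $\kappa$ small, and then $\Gamma$ large, to make this less than $\lambda/(2C_0)$. Then $\bar u(T,y)\le\lambda$ for a.e.\ $y$, as claimed.

Hypothesis \eqref{eq:hyp} holds with $\eta=\|u_0\|_\infty$, and Step 2 allows us to halve $\eta$ repeatedly. Hence $\bar u\le KG$, and \eqref{est:tail} and \eqref{est:drift} hold with $\eta=0$. From now on $K,\kappa,\Gamma$ are fixed constants.

\emph{Step 3: removal of the average.} Let $\eta>0$ and
$$\Lambda=\sup_{t>0}\Big\|\frac{u(t,\cdot)}{G(t,\cdot)+\eta}\Big\|_\infty<\infty .$$
We show that $\Lambda\ls1$, so assume $\Lambda\ge1$. After scaling, the inequality
$$\lambda:=u(T,x)\ge\frac\Lambda2\,(G(T,x)+\eta)$$
holds on a set of positive measure. It suffices to prove that $\lambda\ls G(T,x)$ a.e.\ on this set. Put $\ell=\frac T2(\lambda/2C_0)^q$. By Lemma \ref{lem:ol}, $u(T,x-re)\gs\lambda$ for $0\le r\le2\ell$. If $\ell\ge1$, then $\lambda\ls\bar u(T,x)\ls G(T,x)$.

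Let $\ell<1$. Then $G(T,x)\ls1$, so \eqref{est:drift} holds for all $r$ larger than a constant $r_1$. For $\ell\le r\le r_1$, $s\in[1,T]$ and a.e.\ $|z|\le1$, the definition of $\Lambda$ and \eqref{est:Gslow} give $u(s,x+z-re)^q\ls\lambda^q\ls r$. Thus Lemma \ref{lem:mass} applies with $s_0=1$ and $\xi\ls1$. Moreover, $\bar u\le KG$ implies $\int_{B(y,1)}u(1)\ls G(T,y)$. By \eqref{est:tail} and \eqref{est:Gslow},
$$\lambda\ls\int_\ell^\infty\omega(r)G(T,x-re)\,dr\ls G(T,x)\int_\ell^\infty\omega(r)(1+r)^{d+\alpha}dr\ls G(T,x).$$
Hence $\Lambda\ls1$, and we let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $u_0\in L^1\cap L^\infty$. We apply Theorem \ref{thm:up} to $\kappa^{1/q}u(\kappa t,x)$, and then \eqref{est:lag} with $\kappa N$ in place of $N$. For large fixed $N$ we get
$$u(t)\ls G[\Gamma u_0](t/\kappa)\ls\frac1{Nt}\int_0^{Nt}\Big(\frac{Nt}s\Big)^\delta P_{Nt}V(s)\,ds\quad\text{a.e.}$$
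The right-hand side is continuous in $x$, so Lemma \ref{lem:ol} gives $u(t)\ls W_\delta(Nt)$ a.e. The lower bound is Theorem \ref{thm:low}.

For general $u_0$, let $u_0^m\uparrow u_0$ be the truncations from the Introduction. The upper bound passes to the limit by monotonicity. For the lower bound put $\tau=t/N$ and
$$H_m=\frac1\tau\int_0^\tau P_\tau V[2u_0^m](s)\,ds .$$
These functions are continuous and increase with $m$. Moreover, $\lim_mV[2u_0^m]\ge V[u_0]$ by \eqref{def:V}. For a.e.\ $x$ with $u(t,x)<\infty$, Theorem \ref{thm:low} provides $r_m\ge0$ with
$$(r_m/\tau)^{1/q}+H_m(x-r_me)\ls u(t,x).$$
A subsequence of $r_m$ converges to some $r$. Then $(r/\tau)^{1/q}+H_k(x-re)\ls u(t,x)$ for every $k$. We let $k\to\infty$.
\end{proof}

\section{Behaviour of solutions}

We first check that the potential reduces to $P_tu_0$ in the setting of \cite{JS2}.

\begin{rem}
Assume \eqref{con1} and $s\|P_su_0\|_\infty^q\le Ls^{1/\alpha}$ for all $s>0$. Let constants depend on $L$. Since $V(s)\ls\|P_su_0\|_\infty$, the relevant boxes lie within distance $\ls s^{1/\alpha}$ of $x$. Hence
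$$\fint_{B(x,s^{1/\alpha}/2)}u_0\ls V(s,x)\ls P_su_0(x),$$
where the first bound follows by taking for $\lambda$ a small multiple of the average. So $P_tV(s)\approx P_tu_0$ for $s\le t$. Only $r\ls t^{1/\alpha}$ matter in \eqref{def:W}, and we get $u\approx P_tu_0$. This recovers \eqref{eq:JS} in the range \eqref{con1}. For $q=q_0$ the constant depends on $u_0$ only through its mass.
\end{rem}

The next result shows that two basic properties of the linear equation survive for arbitrarily large solutions, even in the presence of shocks.

\begin{cor}\label{cor:harnack}
Assume \eqref{con1} and \eqref{con2}. There are $C,N_1>1$, depending only on $d,\alpha,q$, such that for all non-negative data, all $t>0$ and a.e.\ $x,y$,
\begin{align*}
u(t,y)&\le C\big(1+t^{-1/\alpha}|x-y|\big)^{d+\alpha}u(N_1t,x),\\
u[u_0+v_0](t,x)&\le C\big(u[u_0](N_1t,x)+u[v_0](N_1t,x)\big).
\end{align*}
\end{cor}
\begin{proof}
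The function $W_0(t,\cdot)$ satisfies \eqref{est:slow}, and $W_0(s)\ls W_0(t)$ if $s\le t\ls s$. So the first inequality follows from Theorem \ref{thm:main}, for any fixed $N_1\ge N^2$.

For the second we may assume that the data are bounded and integrable. Let $G_1=G[2u_0](t)$ and $G_2=G[2v_0](t)$. Since $V[u_0+v_0]\le V[2u_0]+V[2v_0]$, we have $W_0[u_0+v_0](t)\le\II_t(G_1+G_2)$. Let $r_i$ attain the infimum in $\II_tG_i(x)$, and let $r=r_1\vee r_2$. If $r>0$, we average $G_i(x-\rho e)$ over $\rho\in[2r,3r]$ and apply the rescaled Proposition \ref{prop:G}(i) at $x-r_ie$. This gives $\II_t(G_1+G_2)\ls\II_tG_1+\II_tG_2$, which is trivial if $r=0$. We conclude by \eqref{est:lag} and Theorem \ref{thm:main}.
\end{proof}

The linear equation has a non-negative solution exactly when $u_0(1+|y|)^{-d-\alpha}$ is integrable \cite{BSV}. The nonlinear answer is quite different.

\begin{cor}
Assume \eqref{con1} and \eqref{con2}, and let $0\le u_0\in L^1_{\rm loc}$. If
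\begin{equation}\label{eq:class}
\int_0^t\int_{\RR^d}\frac{V(s,y)}{(1+|y|)^{d+\alpha}}\,dy\,ds<\infty
\end{equation}
for some $t>0$, then $u$ is locally bounded on $(0,t/N]\times\RR^d$. Otherwise $u\equiv\infty$ for positive times. If $d=q=1$, $\alpha\in(1,2)$ and $u_0$ is non-decreasing, then for each $t$ condition \eqref{eq:class} is equivalent to
$$\int_1^\infty y^{-\alpha}\log(2+u_0(y))\,dy<\infty .$$
\end{cor}
\begin{proof}
The first part is immediate from Theorem \ref{thm:main}. For the second, let $h=t^{1/\alpha}$ and $s\le t$. By \eqref{def:V} and monotonicity,
\begin{align*}
V(s,y)&\le u_0(h)+\big(u_0(y+h)\wedge(y_+/s)\big),&&y\in\RR,\\
V(s,y)&\ge u_0(y/2)\wedge(y/8s),&&y\ge4h .
\end{align*}
For $a,y>0$ the integral $\int_0^t(a\wedge(y/s))\,ds$ differs from $y\log_+(ta/y)$ by at most $y$. Since $y^{-\alpha}\log y$ is integrable at infinity, the claim follows.
\end{proof}

For example, the datum $\exp(y_+^a)$, $a>0$, gives a finite solution of $u_t+uu_x=\Delta^{\alpha/2}u$, $\alpha\in(1,2)$, if and only if $a<\alpha-1$. We finish with the two counterexamples.

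\begin{prop}\label{prop:sharp}
(i) If $q(d-1)\ge\alpha$, the lower bound of Theorem \ref{thm:main} fails for every choice of $C$ and $N$.

(ii) If $d\ge2$, $\alpha\in(1,2)$ and $q=q_1$, the upper bound with $\delta=0$ fails for every choice of $C$ and $N$.
\end{prop}
\begin{proof}
We argue by contradiction and let constants depend on $C$ and $N$.

(i) Let $u_0$ be the uniform probability density on $B(0,\veps)$. Then $W_0(1/N,\cdot)\gs1$ on $B(0,1)$, uniformly for small $\veps$. So $u(1,\cdot)\gs1$ there. Let $p^{(1)}$ be the one-dimensional stable kernel and
$$m_a(s)=\int\Big(\int_{x_1+a}^\infty p^{(1)}(2-s,y)\,dy\Big)u(s,x)\,dx,\qquad s\le1 .$$
By \eqref{eq:weak}, $m_a'=-\int p^{(1)}(2-s,x_1+a)f(u)\,dx\le0$. Hence $m_0(s)\ge m_0(1)\gs1$.

Let $a$ be large and $s\in[\veps^\alpha,1]$. The mass of $u(s)$ in $\{x_1<-a\}$ is at most $2m_a(0)$, which is small. The set $\{x_1>a\}$ contributes little to $m_0(s)$. The mass in $\{|x'|>as^{1/\alpha}\}$ is small, since the marginal solves the linear equation. So for a fixed large $a$, the box $\{|x_1|\le a,\ |x'|\le as^{1/\alpha}\}$ carries mass $\gs1$. By Jensen's inequality, $-m_0'(s)\gs s^{-nq/\alpha}\ge1/s$. Since $0\le m_0\le1$, this is impossible for small $\veps$.

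(ii) Here $1/q=1+n/\alpha$ and $a:=d+\alpha-1-1/q=(\alpha-1)/q>0$. For large $M$ put $L=\log M$, $\rho=L^{1/a}$ and $\veps=M^{-1/\alpha}$. Let $u_0$ have mass $M$ and be uniform on $[-1,0]\times[-\veps,\veps]^n$.

For $s\le N$, the function $V(s,\cdot)$ vanishes unless $y_1\ge-1-s^{1/\alpha}$ and $|y'|\le s^{1/\alpha}+\veps$. It satisfies
$$V(s,y)\ls\big((1+|y_1|)/s\big)^{1/q}\wedge M(s^{1/\alpha}+\veps)^{-n}.$$
Hence $\int_0^N\int V\,dy'ds\ls L(1+|y_1|)^{1/q}$. For $x\in B(-\rho e,1)$ we get $W_0(N,x)\ls L\rho^{-a}=1$. The assumed upper bound, Lemma \ref{lem:char} and \eqref{est:slow} give
\begin{equation}\label{eq:contra}
\int_0^1P_1u(s)(-\rho e)\,ds\ls1 .
\end{equation}

On the other hand, let $M^{-1/2}\le\sigma\le1$, $\rho/4\le y_1\le3\rho$ and $|y'|\le\sigma^{1/\alpha}/2$. Taking $\sigma\lambda^q=2y_1/3$ in \eqref{def:V} gives $V(\sigma,y)\gs(\rho/\sigma)^{1/q}$. Now let
$$M^{-1/4}\le s\le M^{-1/8},\qquad s^{1/\alpha}\le|y'|\le L^{1/(n+\alpha)}s^{1/\alpha}.$$
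For $\rho/2\le y_1\le2\rho$ we obtain
$$\frac1s\int_0^sP_sV(\sigma)(y)\,d\sigma\gs L\rho^{1/q}|y'|^{-n-\alpha}\ge(\rho/s)^{1/q}.$$
Thus $W_0(s,y)\gs(\rho/s)^{1/q}$ for $\rho\le y_1\le2\rho$. By the lower bound of Theorem \ref{thm:main}, the same holds for $u(Ns,y)$. Integrating over these $s$ and $y$, we find that the left-hand side of \eqref{eq:contra} is
$$\gs\rho^{-a}L^{1+n/(n+\alpha)}=L^{n/(n+\alpha)}.$$
This is a contradiction for large $M$.
\end{proof}

\end{document}
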